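\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{\textbf{Integrability of Bakirov-type systems:}\\\textbf{zero-curvature
representations and their minimal dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the triangular systems $u_t = a u_n + F[v]$, $v_t = b v_n$ of any order
and with any polynomial source, we determine all those which have a regular
zero-curvature representation with an essential parameter attached to $u$.
Every quadratic source qualifies. We construct the representations explicitly
and find their minimal dimension for all but finitely many ratios $a/b$. For
the Bakirov system itself, we describe all zero-curvature representations and
all local conservation laws, and we rule out recursion operators of quotient
form.
\end{abstract}

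\section{Introduction}

Bakirov \cite{Bak} found a sixth-order local generalized symmetry of the system
\begin{equation} \label{bak}
u_t = u_{xxxx} + v^2 , \qquad v_t = \frac{1}{5} v_{xxxx} .
\end{equation}
Beukers, Sanders, and Wang \cite{BSW98} proved that it has no other
$(x,t)$-independent higher symmetry, and Sergyeyev \cite{SeJ} removed the
restriction on $x$ and $t$. Bilge \cite{Bil} showed that a formal recursion
operator exists nevertheless (see also \cite{SeO}). The system \eqref{bak}
belongs to the class
\begin{equation} \label{sys}
u_t = a u_n + F[v] , \qquad v_t = b v_n , \qquad n \ge 2 , \quad b \ne 0 ,
\end{equation}
where $u_i$ and $v_i$ are the $i$th $x$-derivatives, $a$ and $b$ are complex
constants, and $F = F_2 + F_3 + \dotsb$ is a polynomial in $v, v_1, \dotsc$ with
constant coefficients, $F_d$ being its part of degree $d$. For $F = v^2$,
Beukers, Sanders, and Wang \cite{BSW01} listed the few cases with infinitely many
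symmetries, and van der Kamp and Sanders \cite{KS} found a seventh-order system
with exactly two higher symmetries. Mikhailov, Novikov, and Wang \cite{MNW}
recently obtained general symmetry criteria for two-component systems of odd
order.

Much less is known about Lax pairs. Sakovich \cite{S11} found a $4 \times 4$
zero-curvature representation (ZCR) of \eqref{bak} with an essential parameter,
by computer algebra, assuming that its $x$-part depends on $u$ and $v$ only. He
asked whether this ZCR yields a recursion operator, and why it yields no
infinite sequence of local conservation laws. Later \cite{S23} he treated the
Ibragimov--Shabat system ($n = 2$, $b = 2a$, $F = \frac12 v^2$) and its
hierarchy, stated the expectation that this system has no recursion operator of
quotient form, and proposed to study the Lax integrability of other Bakirov-type
systems with finitely many symmetries.

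Here we decide the Lax integrability of every system \eqref{sys}, in the sense
defined in Section~\ref{s2}. We prove in Sections~\ref{s3} and~\ref{s4} that
\eqref{sys} is Lax integrable if and only if the terms of $F$ of degree three
and higher can be removed by a substitution $u \mapsto u + \rho[v]$, apart from
one explicit family of cubic terms which is allowed when $n$ is odd and $a = b$.
Quadratic terms are never an obstacle, whatever the number of symmetries.
Section~\ref{s5} gives the minimal dimension of the ZCR for all but finitely
many $a/b$; for $F = v^2$ it is $\lfloor n/2 \rfloor + 2$. In Section~\ref{s6},
we describe all ZCRs of \eqref{bak} and of its even-order analogues, with no
assumption on their order or their dependence on $x$ and $t$. It follows that
no ZCR of \eqref{bak} of dimension less than four, and no local conservation
law, involves $u$. In Section~\ref{s7}, we show that neither the Bakirov system
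nor the Ibragimov--Shabat system has a nonconstant $(x,t)$-independent recursion
operator of quotient form. Section~\ref{s8} lists what remains open.

\section{Preliminaries} \label{s2}

A ZCR of \eqref{sys} is a pair of $N \times N$ matrices $X$ and $T$, analytic in
$x$, $t$ and finitely many $u_i$, $v_i$, such that
\begin{equation} \label{zcr}
D_t X - D_x T + [X,T] = 0
\end{equation}
by virtue of \eqref{sys}. A gauge transformation with an invertible matrix $W$ of
the same kind replaces $X$ by $W X W^{-1} + (D_x W) W^{-1}$ and $T$ by
$W T W^{-1} + (D_t W) W^{-1}$. The operators $\nabla_x = D_x - \ad X$ and
$\nabla_t = D_t - \ad T$ commute. The characteristic matrices
\[
C_u = \sum_i (-\nabla_x)^i \frac{\partial X}{\partial u_i} , \qquad
C_v = \sum_i (-\nabla_x)^i \frac{\partial X}{\partial v_i}
\]
and their $\nabla_x$-derivatives are conjugated by $W$ under gauge
transformations \cite{M92,S95}.

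We call a ZCR \emph{regular} if $X$ and $T$ do not contain $x$ and $t$ and are
analytic at the origin $u_i = v_i = 0$. Let $R$, $S$ and $P$ be the values of
$X$, $T$ and $C_u$ there; then $[R,S] = 0$. The \emph{spectrum} of the ZCR is the
set of poles of $(\eta - \ad R)^{-1} P$ as a function of $\eta$. It is invariant
under regular gauge transformations. For the ZCR of \cite{S11}, it consists of
the invariant which was used there to show that the parameter is essential. We
call \eqref{sys} \emph{Lax integrable} if infinitely many numbers occur in the
spectra of its regular ZCRs. The parameter has to be attached to $u$ in some such
way, because the linear equation for $v$ has ZCRs with a parameter regardless of
$F$.

We use the symbolic method \cite{GD,BSW98} in the following form. Let
$I = \{1, \dotsc, d\}$, let $\xi_1, \dotsc, \xi_d$ be generic numbers, and let
$\varepsilon_1, \dotsc, \varepsilon_d$ be commuting variables with
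$\varepsilon_j^2 = 0$. For nonempty $J \subseteq I$, put
\begin{gather*}
\xi_J = \sum_{j \in J} \xi_j , \qquad \omega_J = b \sum_{j \in J} \xi_j^n ,
\qquad G_J = \omega_J - a \xi_J^n , \\
w_J = e^{\xi_J x + \omega_J t} \prod_{j \in J} \varepsilon_j .
\end{gather*}
We write $G_d$ for $G_I$. The \emph{symbol} $\hat f_d$ of a differential
polynomial $f[v]$ is the coefficient of $w_I$ in $f[\sum_j w_{\{j\}}]$. Symbols
identify the differential polynomials of degree $d$ with the symmetric
polynomials in $\xi_1, \dotsc, \xi_d$, and $D_x$ and $D_t$ become multiplication
by $\xi_I$ and $\omega_I$. For example, the symbol of $v^2$ is $2$. The system
\eqref{sys} has the exact solution
\begin{equation} \label{sol}
v = \sum_j w_{\{j\}} , \qquad u = \sum_{|J| \ge 2} H_J w_J , \qquad
H_J = \frac{\hat F_{|J|}}{G_J} ,
\end{equation}
where $\hat F_{|J|}$ is evaluated at the $\xi_j$ with $j \in J$.

One elementary fact will be used repeatedly:
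\begin{itemize}
\item[$(*)$] for $d \ge 2$, the sum $\xi_1^n + \dotsb + \xi_d^n$ is constant on a
hyperplane $\xi_I = \lambda$ only if $d = 2$, $\lambda = 0$ and $n$ is odd.
\end{itemize}
Indeed, $k^n + (\lambda - k)^n$ begins with $2 k^n$ for even $n$ and with
$n \lambda k^{n-1}$ for odd $n$; if $d \ge 3$, we fix all the variables but two so
that these two have a nonzero sum. The hyperplane $\xi_I = \lambda$ with
$\lambda \ne 0$ is denoted by $\Pi$. Any $d-1$ of the $\xi_j$ are coordinates on
it.

On the solution \eqref{sol}, a regular ZCR becomes $X = R + \sum X_J w_J$,
$T = S + \sum T_J w_J$. There is a matrix $g = 1 + \sum g_J w_J$, with $g_J$
rational in the $\xi_j$, such that
\begin{equation} \label{dre}
D_x g = X g - g R , \qquad D_t g = T g - g S .
\end{equation}
With $g_\emptyset = 1$, these equations read
\begin{align}
(\xi_J - \ad R) g_J & = \sum_{\emptyset \ne J' \subseteq J} X_{J'}
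g_{J \setminus J'} , \label{rex} \\
(\omega_J - \ad S) g_J & = \sum_{\emptyset \ne J' \subseteq J} T_{J'}
g_{J \setminus J'} . \label{ret}
\end{align}
To see this, define $g_J$ recursively by \eqref{rex}. Owing to \eqref{zcr} and
$[R,S] = 0$, the matrix $Z = D_t g - T g + g S$ satisfies $D_x Z = X Z - Z R$. It
has no constant term, so the same recursion gives $Z = 0$.

\section{Zero-Curvature Representation} \label{s3}

For $d \ge 3$, put $\Gamma_d = G_d$, except that
\[
\Gamma_3 = \frac{G_3}{(\xi_1 + \xi_2)(\xi_1 + \xi_3)(\xi_2 + \xi_3)}
\qquad \text{if $n$ is odd and $a = b$.}
\]
We call this the exceptional case; $\Gamma_3$ is still a polynomial. Our
criterion will be
\begin{equation} \label{cri}
\Gamma_d \ \text{divides} \ \hat F_d \quad \text{for every } d \ge 3 .
\end{equation}
Note that $G_d$ divides $\hat F_d$ exactly when $F_d$ is removed by a polynomial
substitution $u \mapsto u + \rho[v]$. In this section, we assume \eqref{cri}, fix
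$\lambda \ne 0$, and look for a ZCR of the block form
\begin{equation} \label{blo}
X = \begin{pmatrix} \lambda & p & u + \rho \\ 0 & X^\circ & q \\ 0 & 0 & 0
\end{pmatrix} , \qquad
T = \begin{pmatrix} a \lambda^n & p' & \tau \\ 0 & T^\circ & q' \\ 0 & 0 & 0
\end{pmatrix} .
\end{equation}
All the blocks but $\tau$ and $u + \rho$ are differential polynomials of $v$ alone.
The rows $p$, $p'$ and the columns $q$, $q'$ vanish at the origin, and $\rho[v]$
has no terms of degree less than two.

Suppose that \eqref{zcr} holds everywhere except possibly in the upper right
corner. The corner equation is
\[
(D_x - \lambda) \tau = a (D_x^n - \lambda^n) u + \Phi , \qquad
\Phi = F + (D_t - a \lambda^n) \rho + p q' - p' q .
\]
It has a polynomial solution $\tau$ if and only if all the symbols of $\Phi$
vanish on $\Pi$. To compute them, delete the first row and column of
\eqref{blo} and apply \eqref{dre} to the remaining ZCR. The last column of $g$
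gives a vector $\psi = \sum \psi_J w_J$ with
\[
D_x \psi = X^\circ \psi + q , \qquad D_t \psi = T^\circ \psi + q' .
\]
The middle block of the first row of \eqref{zcr} then shows that
\[
\Phi = F + (D_t - a \lambda^n) \varphi - (D_x - \lambda)(p' \psi) , \qquad
\varphi = \rho + p \psi .
\]
The coefficients of $w_I$ in $p \psi$ and $p' \psi$ contain only $\psi_J$ with
$J \ne I$, so they have no pole along $\Pi$. Hence
$\hat\Phi_d = \hat F_d + G_d \varphi_I$ on $\Pi$, and the corner equation is
solvable if and only if
\begin{equation} \label{key}
\varphi_I = - H_I \quad \text{on } \Pi \text{ for every } d \ge 2 .
\end{equation}
Whenever $H_I$ is a polynomial, we simply take $\hat\rho_d = - H_I$. The poles of
$H_I$ must be produced by $p \psi$. By \eqref{cri}, they occur only for $d = 2$
and, in the exceptional case, for $d = 3$. Below we write
\[
\Delta(K) = \sum_{i=0}^{n-1} K^{n-1-i} D_x^i , \qquad
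(D_x - K) \Delta(K) = D_x^n - K^n ,
\]
for a constant matrix or number $K$.

Let $d = 2$ and $(\xi_1, \xi_2) = (k, \lambda - k)$. The polynomial
\[
G(k) = b k^n + b (\lambda - k)^n - a \lambda^n
\]
has degree $2 \lfloor n/2 \rfloor$, and its roots form pairs
$\{ \kappa \lambda , (1 - \kappa) \lambda \}$ with $\kappa$ independent of
$\lambda$. The function $H_I = H(k)$ satisfies $H(k) = H(\lambda - k)$. Choose
one root from each pair, and let $-h(k)$ be the sum of the principal parts of $H$
at the chosen roots, the principal part at $\lambda/2$ being halved. Then
$H(k) + h(k) + h(\lambda - k)$ is a polynomial, symmetric under
$k \mapsto \lambda - k$, and we choose $-\hat\rho_2$ to coincide with it on $\Pi$.
The denominator of $h$ divides $G$. Therefore
\[
h(k) = c (k - K)^{-1} e , \qquad G(K) = 0 ,
\]
where $K = \lambda K_0$, $K_0$ is the companion matrix of a divisor of
$G_2(k, 1-k)$, $e$ is a cyclic column for $K_0$, and $c$ is a suitable row. We set
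\begin{equation} \label{qua}
\begin{gathered}
X^\circ = K , \qquad T^\circ = b K^n , \qquad p = c v , \qquad q = e v , \\
p' = b c \Delta(\lambda - K) v , \qquad q' = b \Delta(K) e v .
\end{gathered}
\end{equation}
The two off-corner equations of \eqref{zcr} are
\[
(D_x - K) q' = b (D_x^n - K^n) e v , \qquad
D_x p' - p' (\lambda - K) = c (b D_x^n + b K^n - a \lambda^n) v ,
\]
and both hold, the second one because $G(K) = 0$. Since
$\psi = \sum_j (\xi_j - K)^{-1} e \, w_{\{j\}}$, the term $p \psi$ is quadratic,
with the coefficient $h(\xi_1) + h(\xi_2)$. This gives \eqref{key} for $d = 2$.

In the exceptional case, we add two more rows and columns. That is, we take the
direct sum of the middle blocks \eqref{qua} and
\begin{equation} \label{cub}
\begin{gathered}
X^\circ = \begin{pmatrix} 0 & \gamma v \\ 0 & \lambda \end{pmatrix} , \qquad
p = ( v , 0 ) , \qquad q = \begin{pmatrix} \sigma \\ v \end{pmatrix} , \\
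T^\circ = b \begin{pmatrix} 0 & \gamma \Delta(-\lambda) v \\ 0 & \lambda^n
\end{pmatrix} , \qquad p' = ( b \Delta(\lambda) v , \chi_1 ) , \qquad
q' = \begin{pmatrix} \chi_2 \\ b \Delta(\lambda) v \end{pmatrix} ,
\end{gathered}
\end{equation}
where $\gamma$ is a constant and $\sigma[v]$ is quadratic. The off-corner
equations reduce to
\[
D_x \chi_1 = b \gamma v \bigl( \Delta(-\lambda) - \Delta(\lambda) \bigr) v ,
\qquad D_x \chi_2 = D_t \sigma - D_x \chi_1 .
\]
They have quadratic solutions because $n$ is odd: the first right-hand side
contains only terms $v v_i$ with odd $i$, and $\xi_1 + \xi_2$ divides
$\xi_1^n + \xi_2^n$. The contribution of \eqref{cub} to $p \psi$ is cubic. Put
$\zeta_j = \lambda - \xi_j$, so that $\xi_1 + \xi_2 = \zeta_3$ on $\Pi$, and so on.
The elementary symmetric functions of the $\zeta_j$ are $2\lambda$, $s_2$ and
$s_3$. On $\Pi$, the contribution is
\[
\sum_{\text{cyclic}} \frac{1}{\zeta_3} \Bigl( \hat\sigma(\xi_1, \xi_2)
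- \frac{\gamma}{\zeta_1} - \frac{\gamma}{\zeta_2} \Bigr)
= \sum_{\text{cyclic}} \frac{\hat\sigma(\xi_1, \xi_2)}{\zeta_3}
- \frac{4 \gamma \lambda}{s_3} .
\]
By \eqref{cri}, $-s_3 H_I$ is a symmetric polynomial on $\Pi$, which we write as
$f_0 + s_2 f_1(s_2) + s_3 f_2(s_2, s_3)$ with constant $f_0$. We have
$s_2 / s_3 = \sum 1/\zeta_j$, and $s_2 \equiv \zeta_1 \zeta_2$ modulo $\zeta_3$.
Hence the choice $\gamma = - f_0 / (4 \lambda)$,
$\hat\sigma = f_1(\zeta_1 \zeta_2)$ reproduces $-H_I$ up to a symmetric
polynomial, which we take for $\hat\rho_3$. This gives \eqref{key} for $d = 3$.

Thus \eqref{blo} is a regular ZCR of \eqref{sys}. With the choice of roots and of
$K_0$ kept fixed, it depends rationally on $\lambda$.

For example, let $F = v^2$, and let $G$ have simple roots. Take one root $k_j$
from each of the $m = \lfloor n/2 \rfloor$ pairs, and diagonalize $K$. We obtain
\begin{equation} \label{exq}
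X = \begin{pmatrix}
\lambda & c_1 v & \cdots & c_m v & u \\
& k_1 & & & v \\
& & \ddots & & \vdots \\
& & & k_m & v \\
& & & & 0
\end{pmatrix} , \qquad
c_j = \frac{-2}{n b \bigl( k_j^{n-1} - (\lambda - k_j)^{n-1} \bigr)} .
\end{equation}
For \eqref{bak}, we may take
$k_{1,2} = \frac{\lambda}{2} \bigl( 1 + \sqrt{-3 \pm 4 \sqrt3} \bigr)$. The ZCR of
\cite{S11} takes the form \eqref{blo}, \eqref{qua} after a constant change of
basis and subtraction of scalar matrices. In the notation of that paper,
$\lambda = 2(1-z)\alpha$, and the four values of $z$ are the four ways to choose
$k_1$ and $k_2$. An exceptional example is $u_t = u_3 + v^3$, $v_t = v_3$, for
which
\[
X = \begin{pmatrix}
\lambda & v & 0 & u \\
0 & 0 & - v / (2\lambda) & 0 \\
0 & 0 & \lambda & v \\
0 & 0 & 0 & 0
\end{pmatrix} .
\]

\section{Essential Parameter} \label{s4}

For \eqref{blo}, the matrix $C_u$ has $1$ in the upper right corner and zeros
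elsewhere, so that $\nabla_x C_u + \lambda C_u = 0$. This relation is preserved
by all gauge transformations, regular or not. As in \cite{S11}, we conclude that
$\lambda$ is essential. The spectrum of \eqref{blo} is $\{\lambda\}$, and so
\eqref{cri} is sufficient for Lax integrability.

Let us prove that it is also necessary. Take any regular ZCR with
$\lambda \ne 0$ in its spectrum. Let $\sum A_i u_i$ be the part of $X$ linear in
$u$ and free of $v$, and put $A(\eta) = \sum A_i \eta^i$. Since
$P = \sum (\ad R)^i A_i$, the function $U(\eta) = (\eta - \ad R)^{-1} A(\eta)$
differs from $(\eta - \ad R)^{-1} P$ by a polynomial. Thus
\[
U(\eta) = U_0 (\eta - \lambda)^{-\nu} + \dotsb , \qquad \nu \ge 1 , \quad
U_0 \ne 0 , \quad [R, U_0] = \lambda U_0 .
\]

Fix $d \ge 2$. Call a rational function \emph{tame} if its denominator is a
product of factors $G_J$ with $|J| \ge 2$ and $\xi_J - \mathrm{const}$, where
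always $J \ne I$. No such factor vanishes identically on $\Pi$. By \eqref{sol}
and \eqref{rex}, the matrices $X_J$, $T_J$ and $g_J$ are tame for $J \ne I$, while
$X_I$ and $T_I$ are tame up to polynomial multiples of $H_I$. By $(*)$, neither
$G_d$ nor $\det(\omega_I - \ad S)$ vanishes identically on $\Pi$. Therefore
\eqref{ret} shows that $g_I$ has no pole along $\Pi$. On the other hand,
\eqref{rex} gives
\begin{equation} \label{pol}
g_I = U(\xi_I) H_I + (\xi_I - \ad R)^{-1} Y
\end{equation}
with tame $Y$. Expand this in powers of $\xi_I - \lambda$ at fixed
$\xi_1, \dotsc, \xi_{d-1}$. The coefficient of $(\xi_I - \lambda)^{-\nu}$ must
vanish, that is,
\begin{equation} \label{obs}
U_0 H_I + Y_0 = 0 \quad \text{on } \Pi .
\end{equation}
Here $Y_0$ is obtained by applying Laurent coefficients of
$(\eta - \ad R)^{-1}$ to finitely many $\xi_d$-derivatives of $Y$, so it is tame.

Now let $d \ge 3$, and let $V \subset \Pi$ be an irreducible hypersurface on which
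$H_I|_\Pi$ has a pole. Then $G_d = 0$ on $V$, and by \eqref{obs} some $G_J$ or
$\xi_J - \mathrm{const}$ with $J \ne I$ vanishes on $V$ as well. If $J$ omits only
one index $j$, then on $\Pi$
\[
\xi_J = \lambda - \xi_j , \qquad
G_d - G_J = b \xi_j^n + a (\lambda - \xi_j)^n - a \lambda^n .
\]
Both are nonconstant polynomials in $\xi_j$, so $\xi_j$ is constant on $V$. In any
case, therefore, $V$ is a component of the zero set of a nonzero polynomial in the
variables $\xi_i$, $i \in J$, for some $J$ with $1 \le |J| \le d-2$. Together with
each of its points, $V$ then contains all the points of $\Pi$ with the same
$\xi_i$, $i \in J$. On this set $\sum_{i \notin J} \xi_i^n$ is constant, because
$G_d = 0$. By $(*)$, we get that $|J| = d-2$, that $n$ is odd, and that $V$ is the
hyperplane $\xi_J = \lambda$ of $\Pi$. On $V$, the equation $G_d = 0$ now reads
$b \sum_{i \in J} \xi_i^n = a \lambda^n$. Using $(*)$ once more, we find that
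$|J| = 1$, $d = 3$ and $a = b$.

So poles occur only in the exceptional case, and only on the lines
$\zeta_j = 0$. These poles are simple. Indeed, in the coordinates $\xi_1$, $\xi_2$
on $\Pi$, the derivative
$\partial G_3 / \partial \xi_1 = n b (\xi_1^{n-1} - \xi_3^{n-1})$ is not
identically zero for $\xi_1 = \lambda$. We have shown that $\Gamma_d|_\Pi$ divides
$\hat F_d|_\Pi$ for all $d \ge 3$.

If the system is Lax integrable, this holds for infinitely many $\lambda$. By
$(*)$, the homogeneous polynomial $\Gamma_d$ is not identically zero for
$\xi_I = 0$. Hence there are linear coordinates, $\xi_I$ and some $y$ among them,
in which the leading coefficient of $\Gamma_d$ with respect to $y$ is a nonzero
constant. The remainder of $\hat F_d$ on division by $\Gamma_d$ in $y$ vanishes for
infinitely many values of $\xi_I$, and so it is zero. We arrive at our main
result.

\medskip
\emph{The system \eqref{sys} is Lax integrable if and only if \eqref{cri} holds.
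In that case it has the polynomial ZCR \eqref{blo}, with the essential parameter
$\lambda \ne 0$.}
\medskip

In particular, every system \eqref{sys} with quadratic $F$ is Lax integrable,
including all the systems with finitely many symmetries from
\cite{BSW01,KS}. For $F = v^d$ with $d \ge 3$, the symbol $\hat F_d$ is a nonzero
constant, and the only Lax integrable case is $n = d = 3$, $a = b$.

\section{Minimal Dimension} \label{s5}

We now exclude finitely many ratios $a/b$, by assuming that
\begin{equation} \label{gen}
a \ne b , \qquad a (1 + \epsilon)^{n-1} \ne b \quad \text{whenever }
\epsilon^{n-1} = 1 .
\end{equation}
The first condition says that $0$ and $\lambda$ are not roots of $G$. The second
one says that all the roots are simple, since $G' = 0$ means that
$\lambda - k = \epsilon k$, and then $G = \lambda (b k^{n-1} - a \lambda^{n-1})$.
Let $m$ be the number of pairs $\{k, \lambda - k\}$ of roots of $G$ for which
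$\hat F_2(k, \lambda - k) \ne 0$. Then $H$ has $m$ pairs of simple poles. If
\eqref{cri} holds, Section~\ref{s3} provides a ZCR of dimension $m + 2$.

Consider any regular ZCR with $\lambda$ in its spectrum, and take $d = 2$ in
\eqref{pol}. Up to a polynomial, we have
\[
Y = B(\xi_1) (\xi_2 - \ad R)^{-1} B(\xi_2) + B(\xi_2) (\xi_1 - \ad R)^{-1}
B(\xi_1) ,
\]
where the matrix polynomial $B$ is the symbol of the part of $X$ linear in $v$.
Let $\pi_\mu$ be the spectral projector of $R$ for an eigenvalue $\mu$, chosen so
that $U_0 \pi_\mu \ne 0$. Right multiplication by $\pi_\mu$ commutes with
$\ad R$. On the matrices of the form $M \pi_\mu$, the eigenvalues of $\ad R$ are
the differences $\mu' - \mu$, where $\mu'$ is an eigenvalue of $R$. Hence
$\mu + \lambda$ is an eigenvalue of $R$. Moreover, $Y_0 \pi_\mu$ can have a pole at
$(k, \lambda - k)$ only if $\mu + k$ or $\mu + \lambda - k$ is an eigenvalue of
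$R$. By \eqref{obs}, each of the $m$ pairs of poles of $H$ supplies such an
eigenvalue. These $m$ eigenvalues differ from each other and from $\mu$ and
$\mu + \lambda$, so $N \ge m + 2$. This proves the following.

\medskip
\emph{Under the conditions \eqref{cri} and \eqref{gen}, the minimal dimension of
a regular ZCR of \eqref{sys} with a given $\lambda \ne 0$ in its spectrum is
$m + 2$. For $F = v^2$, it equals $\lfloor n/2 \rfloor + 2$ and is attained by
\eqref{exq}.}

\section{All Representations of the Bakirov System} \label{s6}

In this section,
\begin{equation} \label{eve}
F = v^2 , \qquad n \text{ is even} , \qquad a (a + b) \ne 0 ,
\end{equation}
which includes \eqref{bak}. The ZCR is arbitrary: it may contain $x$, $t$ and
derivatives of any order, and we study it near any point of its domain. General
normal forms of ZCRs were obtained by Igonin and Manno \cite{IM}. We reach a
complete answer for \eqref{eve} by adapting the classical leading-term argument
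against higher conservation laws of even-order equations \cite{MSS}.

We use formal series $L = \sum_{i \le r} L_i D_x^i$ with matrix coefficients.
They are multiplied from the right by scalar pseudodifferential operators in the
usual way, $\nabla_t$ and $\ad M$ act on their coefficients, and
\[
\nabla \circ L = \sum \bigl( (\nabla_x L_i) D_x^i + L_i D_x^{i+1} \bigr) .
\]
The last operation is invertible and keeps the leading coefficient. On pairs
$L = (L_u, L_v)$, it commutes with the operation
\[
\mathcal D L = \bigl( \nabla_t L_u + a L_u D_x^n , \
\nabla_t L_v + b L_v D_x^n + L_u \circ 2v \bigr) .
\]
Let $M_* = \bigl( \sum M_{u_i} D_x^i , \sum M_{v_i} D_x^i \bigr)$ be the Fr\'echet
derivative of a matrix function $M$. Linearizing $\nabla_x M$, $\nabla_t M$ and
\eqref{zcr}, we get
\begin{equation} \label{lin}
\begin{gathered}
(\nabla_x M)_* = \nabla \circ M_* + [M, X_*] , \qquad
(\nabla_t M)_* = \mathcal D M_* + [M, T_*] , \\
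\mathcal D X_* = \nabla \circ T_* .
\end{gathered}
\end{equation}
Integration by parts gives $X_* = C + \nabla \circ \beta$, where $C = (C_u, C_v)$
and $\beta$ is a pair of differential operators. Thus
$\mathcal D C = \nabla \circ (T_* - \mathcal D \beta)$. Another integration by parts
yields the known equations \cite{M92} for the characteristic matrices,
\begin{equation} \label{adj}
\nabla_t C_u + a \nabla_x^n C_u = 0 , \qquad
\nabla_t C_v + b \nabla_x^n C_v + 2 v C_u = 0 .
\end{equation}

Put $\Theta = \nabla^{-1} \circ X_* = \beta + \nabla^{-1} \circ C$ and
$M^\sharp = M_* + [M, \Theta]$. By \eqref{lin}, we have $\mathcal D \Theta = T_*$,
and therefore
\[
(\nabla_x M)^\sharp = \nabla \circ M^\sharp , \qquad
(\nabla_t M)^\sharp = \mathcal D M^\sharp .
\]
For $L = C_u^\sharp$ and $\Lambda = C_v^\sharp$, the equations \eqref{adj} become
\[
\mathcal D L + a \nabla^n \circ L = 0 , \qquad
\mathcal D \Lambda + b \nabla^n \circ \Lambda + 2 v L + (0, 2 C_u) = 0 .
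\]
Consider successively $L_u$, $L_v$, $\Lambda_u$ and $\Lambda_v$. In these
equations, their orders are raised by $n$, and their leading coefficients are
multiplied by the nonzero numbers $2a$, $a + b$, $a + b$ and $2b$. Hence
$L_u = L_v = \Lambda_u = 0$, and the order of $\Lambda_v$ is at most $-n$. The
differential part of $M^\sharp$ is $M_* + [M, \beta]$, so
\begin{equation} \label{par}
M_* + [M, \beta] = 0 \quad \text{for } M = \nabla_x^j C_u , \ \nabla_x^j C_v ,
\quad 0 \le j \le n-1 .
\end{equation}

Let $\delta$ be the exterior differential in the variables $u_i$, $v_i$. Regard
$\beta$ as a 1-form, replacing $D_x^i$ by $\delta u_i$ and $\delta v_i$ in its two
components, and put $\varpi = C_u \delta u + C_v \delta v$. Then
$\delta X = \varpi + \nabla_x \beta$, and \eqref{par} gives
$\delta \varpi = \beta \wedge \varpi + \varpi \wedge \beta$. Therefore
\[
0 = \delta \delta X = \delta \varpi + \nabla_x \delta \beta - \delta X \wedge \beta
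- \beta \wedge \delta X = \nabla_x (\delta \beta - \beta \wedge \beta) .
\]
The operator $\nabla_x$ is injective on 2-forms, because it raises the highest
order of the differentials present. Thus $\delta \beta = \beta \wedge \beta$, and by
the Frobenius theorem there is locally an invertible $W$ with
$\delta W = \beta W$. After the gauge transformation with $W^{-1}$, we have
\[
\delta X = W^{-1} \varpi W = P \delta u + Q \delta v , \qquad
\delta P = \delta Q = 0 ,
\]
the last equalities following from \eqref{par}. So $X = P u + Q v + R$, where $P$,
$Q$ and $R$ are now functions of $x$ and $t$.

In this gauge $\beta = 0$, and \eqref{par} says that $\nabla_x^j P$ and
$\nabla_x^j Q$ depend only on $x$ and $t$ for $j \le n-1$. Solving
$\mathcal D X_* = \nabla \circ T_*$ with the help of \eqref{adj}, we find
\[
T = \sum_{i=0}^{n-1} \Bigl( a \bigl( (-\nabla_x)^{n-1-i} P \bigr) u_i
+ b \bigl( (-\nabla_x)^{n-1-i} Q \bigr) v_i \Bigr) + S(x,t) .
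\]
If the original ZCR does not contain $x$ and $t$, then $W$ can be chosen free of
them too, and $P$, $Q$, $R$, $S$ are constant. Thus the ansatz of \cite{S11} loses
no such ZCR.

In general, \eqref{zcr} is now polynomial in $u_i$ and $v_i$, so it holds at the
origin, where it gives $R_t - S_x + [R,S] = 0$. We remove $R$ and $S$ by a gauge
transformation depending on $x$ and $t$. Writing $P_j = \partial_x^j P$ and
$Q_j = \partial_x^j Q$, we obtain
\begin{equation} \label{nor}
X = P u + Q v , \qquad
T = \sum_{i=0}^{n-1} (-1)^{n-1-i} ( a P_{n-1-i} u_i + b Q_{n-1-i} v_i ) .
\end{equation}
For these matrices, the linear terms of \eqref{zcr} give
\begin{equation} \label{evo}
P_t + a P_n = 0 , \qquad Q_t + b Q_n = 0 .
\end{equation}
The quadratic terms give $[P, P_j] = 0$ for $j \le n-1$, the relations
$[P, Q_j] = [Q, P_j] = [Q, Q_j] = 0$ for $j \le n-2$, and
\[
b [Q, Q_{n-1}] = P , \qquad b [P, Q_{n-1}] + a [Q, P_{n-1}] = 0 .
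\]
By the Leibniz rule, $[Q, P_{n-1}] = [P, Q_{n-1}]$ here, so both commutators
vanish.

These relations determine all the other commutators. Let $\theta_{ij}$ be the
coefficient of $k^{-1}$ in the expansion of $-2 k^i (1-k)^j / G_2(k, 1-k)$ at
$k = \infty$. It is zero for $i + j < n-1$, and it equals $(-1)^{j+1}/b$ for
$i + j = n-1$. We claim that, for all $i, j \ge 0$,
\begin{equation} \label{alg}
[P_i, P_j] = [P_i, Q_j] = 0 , \qquad [Q_i, Q_j] = \theta_{ij} P_{i+j-n+1} ,
\end{equation}
where the last right-hand side is zero if $i + j < n-1$. Consider the three linear
maps on $\mathbb C[k,l]$ which send $k^i l^j$ to $[P_i, P_j]$, to $[P_i, Q_j]$, and
to $[Q_i, Q_j] - \theta_{ij} P_{i+j-n+1}$. Each of them turns multiplication by
$k + l$ into $\partial_x$. By \eqref{evo}, they turn multiplication by
\[
\Omega = a (k^n + l^n) , \qquad a k^n + b l^n , \qquad b (k^n + l^n) ,
\]
respectively, into $-\partial_t$. For the third map, we use here that
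$k^i l^j \mapsto \theta_{ij} P_{i+j-n+1}$ annihilates all multiples of
$G_2(k,l) = b(k^n + l^n) - a (k+l)^n$. Each kernel is therefore a module over
$\mathbb C[k+l, \Omega]$, and we already know that it contains
$1, l, \dotsc, l^{n-1}$. As a polynomial in $l$ over $\mathbb C[k+l]$, $\Omega$ has
degree $n$ and the nonzero leading coefficient $2a$, $a+b$ or $2b$. So each kernel
is the whole of $\mathbb C[k,l]$, which proves \eqref{alg}. Conversely,
\eqref{alg} contains all the quadratic relations above. Hence the description is
complete.

\medskip
\emph{Every ZCR of a system \eqref{sys}, \eqref{eve} is locally gauge equivalent
to \eqref{nor}, with matrices $P(x,t)$ and $Q(x,t)$ satisfying \eqref{evo} and
\eqref{alg}. Every such pair of matrices gives a ZCR.}
\medskip

If $P = 0$, then $u$ has been gauged out. Suppose that $P \ne 0$ at some point
$(x,t)$. By \eqref{alg}, the values of the $P_i$ and $Q_i$ at this point span a
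nilpotent Lie algebra. So $\mathbb C^N$ is a direct sum of invariant subspaces on
each of which, in a suitable basis, every $Q_i$ is a scalar plus a strictly upper
triangular matrix $Q_i'$. Choose a subspace on which $P$ has a nonzero entry, in a
position $(r,s)$. The $n \times n$ matrix of the entries $[Q_i, Q_j]_{rs}$,
$0 \le i, j \le n-1$, is zero above its antidiagonal and nonzero on it, so it has
rank $n$. It also equals $E - E^{\mathsf T}$, where
\[
E_{ij} = \sum_{r < l < s} (Q_i')_{rl} (Q_j')_{ls} , \qquad
\operatorname{rank} E \le N - 2 .
\]
Hence $n \le 2(N-2)$. (The corresponding bound for Heisenberg algebras is known
\cite{Bur}.) Since a conservation law is a ZCR with $N = 1$, we obtain the
following.

\medskip
\emph{For a system \eqref{sys}, \eqref{eve}, the variable $u$ can be gauged out of
every ZCR of dimension less than $n/2 + 2$. Every local conserved density is, up
to a total $x$-derivative, of the form $Q(x,t) v$ with $Q_t + b Q_n = 0$.}
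\medskip

Thus the dimension four found in \cite{S11} is minimal among all ZCRs of
\eqref{bak} which involve $u$. Also, no method can extract an infinite sequence of
$(x,t)$-independent local conservation laws from that ZCR, because $v$ is the only
nontrivial such density, up to a constant factor.

\section{Recursion Operators} \label{s7}

The cyclic basis technique \cite{S04} produces recursion operators as quotients of
matrix differential operators. Let $F = v^2$, $a \ne 0$ and $a \ne b$. Let
$\mathcal R$ be a matrix pseudodifferential operator, with meromorphic local
coefficients free of $x$ and $t$, such that
\[
D_t \mathcal R = [\ell, \mathcal R] , \qquad
\ell = \begin{pmatrix} a D_x^n & 2v \\ 0 & b D_x^n \end{pmatrix} .
\]
Comparing the leading coefficients, we find first that $\mathcal R_{21} = 0$, and
then, term by term, that $\mathcal R_{11} = r_1(D_x)$ and
$\mathcal R_{22} = r_2(D_x)$ have constant coefficients. The remaining equation
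determines $\mathcal R_{12}$ uniquely, as an operator linear in $v$. For
$v = e^{\xi x}$, it gives
\[
\mathcal R_{12} = e^{\xi x} \phi(\xi, D_x) , \qquad
\phi(\xi, \eta) = 2 \, \frac{r_2(\eta) - r_1(\xi + \eta)}{G_2(\xi, \eta)} .
\]

Suppose that $\mathcal R$ is a quotient of matrix differential operators. Then each
of its entries is a scalar quotient $\mathcal A \mathcal B^{-1}$, since these form a
skew field \cite{CDK}. Let $\res$ denote the coefficient of $D_x^{-1}$. Dividing
$D_x^j$ by $\mathcal B$, we can write
$D_x^j = \mathcal B \mathcal E_j + \sum_s D_x^s \circ f_{js}$, where $\mathcal E_j$
is a differential operator and $s$ is less than the order of $\mathcal B$. It
follows that the infinite matrix
\begin{equation} \label{han}
\res \bigl( D_x^i \mathcal A \mathcal B^{-1} D_x^j \bigr) , \qquad i, j \ge 0 ,
\end{equation}
has rank at most the order of $\mathcal B$. By Kronecker's theorem on Hankel
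matrices of finite rank, $r_1$ and $r_2$ are rational functions. For
$\mathcal R_{12}$, the minors of \eqref{han} are differential polynomials, so the
same bound holds after the substitution $v = \sum_{s=1}^{d} e^{\xi_s x}$, for every
$d$. The entries of \eqref{han} then become
\[
\sum_{s=1}^{d} e^{\xi_s x} \sum_{\mu} \operatorname*{Res}_{\eta = \mu}
(\xi_s + \eta)^i \eta^j \phi(\xi_s, \eta) .
\]
Each pole $\mu$ contributes a nonzero exponential polynomial in $i$ and $j$, with
the bases $\xi_s + \mu$ and $\mu$. The possible poles are $\mu = \mathrm{const}$,
$\mu = \mathrm{const} - \xi_s$, and $\mu = \kappa \xi_s$ with $G_2(1, \kappa) = 0$.
Note that $\kappa \ne 0$, because $a \ne b$.

Fix a root $\kappa \ne -1$, and suppose that $\phi$ has a pole at
$\eta = \kappa \xi$ for generic $\xi$. For generic $\xi_s$, each of the bases
$(1 + \kappa) \xi_s$ and $\kappa \xi_s$ occurs in just one contribution. Exponential
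polynomials with different bases are linearly independent, so the rank is at
least $d$. This is impossible for large $d$. Hence there is no such pole, and
\begin{equation} \label{fun}
r_2(\kappa \xi) = r_1 \bigl( (1 + \kappa) \xi \bigr) .
\end{equation}
The same identity for the root $1/\kappa$ gives $r_2(\kappa \xi) = r_2(\xi)$. If
$\kappa$ is not a root of unity, then $r_2$ is constant. If $\kappa$ is a multiple
root, then also $r_2'(\kappa \xi) = r_1'((1 + \kappa) \xi)$, and comparison with the
derivative of \eqref{fun} shows that $r_1$ is constant. In both cases, $r_1$ and
$r_2$ are the same constant, and $\mathcal R_{12} = 0$.

For \eqref{bak}, the equation $G_2(1, \kappa) = 0$ means that
$\kappa + 1/\kappa = (-5 \pm \sqrt3)/2$. One of these values is less than $-2$,
which gives a real root with $|\kappa| \ne 1$. For the Ibragimov--Shabat system,
after rescaling $u$, we have $a = 1$, $b = 2$ and
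$G_2(1, \kappa) = (1 - \kappa)^2$. This settles both cases.

\medskip
\emph{For the Bakirov system and for the Ibragimov--Shabat system, the only
$(x,t)$-independent recursion operators of quotient form are the constant
multiples of the identity.}

\section{Conclusion} \label{s8}

The Lax pair of the Bakirov system does not depend on the coefficient $1/5$, to
which the system owes its higher symmetry. It comes from the partial fraction
decomposition of $\hat F_2 / G_2$, and this is available for every quadratic
source. All the ZCRs which we constructed are triangular, so they encode chains of
nonlocal conservation laws \cite{M04}. For \eqref{bak}, Section~\ref{s6} shows that
nothing else is possible.

Three questions are left open. What is the minimal dimension for the ratios $a/b$
excluded by \eqref{gen}? Can a system \eqref{sys} which violates \eqref{cri} have a
ZCR with an essential parameter attached to $u$, if the ZCR is allowed to be
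singular at the origin or to contain $x$ and $t$? And what replaces the normal form
\eqref{nor} for odd $n$, where the equation for $v$ has infinitely many quadratic
conservation laws?

\end{document}
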